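\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ini}{In}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MVol}
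\DeclareMathOperator{\sign}{sign}
\newcommand{\mult}{\widetilde{\operatorname{mult}}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\qinv}[1]{\left\langle#1\right\rangle}
\newcommand{\Res}[2]{\operatorname{Res}\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Puiseux}{\{\!\{t\}\!\}}

\title{Enriched tropical intersections without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaramillo Puentes and Pauli computed the Grothendieck--Witt valued multiplicity of a transverse intersection point of $n$ enriched tropical hypersurfaces in $\R^n$, in characteristic zero or large characteristic. We prove a combinatorial formula for every bounded connected component of the intersection, of any dimension. It holds in every characteristic and needs no genericity of the equations. The formula extends to unbounded components with no odd end. For plane curves, and for Newton polytopes with a common normal fan, these are exactly the components whose multiplicity is determined by the enriched tropical hypersurfaces over all fields.
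\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The theorems of B\'ezout and Bernstein--Kushnirenko count the complex solutions of $n$ equations $f_1=\dots=f_n=0$ in $n$ unknowns. Over an arbitrary field $k$ one gets a finer count by giving a simple solution $z$ the weight $\Tr_{k(z)/k}\qinv{\det\operatorname{Jac}f(z)}$ in the Grothendieck--Witt ring $\GW(k)$. McKean \cite{McK} proved B\'ezout's theorem in this form. When the problem is relatively orientable, the total is a multiple of the hyperbolic form $h=\qinv1+\qinv{-1}$.

Jaramillo Puentes and Pauli \cite{JPP} made this count tropical. Their \emph{enriched tropical hypersurface} $\tV$ is a tropical hypersurface $V$ with a square class of $k$ at each vertex of its dual subdivision. It records the valuations, and the initial coefficients up to squares, of the vertex coefficients of a polynomial over the Puiseux field $k\Puiseux$. We call such a polynomial a \emph{lift}. A lattice point is \emph{odd} if all its coordinates are odd. Suppose that $\tV_1,\dots,\tV_n$ meet transversally at $p$, and that the dual parallelepiped $P$ has $r$ odd corners. The main theorem of \cite{JPP} says that the weights of the solutions over $p$ add up to
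\begin{equation}\label{eq:JPP}
\mult(P):=\sum_{v\text{ odd corner of }P}\qinv{\epsilon_P(v)\alpha_v}+\frac{\Vol P-r}{2}\,h .
\end{equation}
Here $\epsilon_P(v)$ is a sign and $\alpha_v$ is the product of the square classes at the $n$ summands of $v$. The characteristic of $k$ is assumed to be zero, or odd and larger than the diameters of the Newton polytopes.

Non-transverse intersections are excluded in \cite{JPP}, because the result of perturbing them can depend on the perturbation. We show that this dependence comes only from certain unbounded directions, and we remove the assumption on the characteristic.

Fix finite supports $A_1,\dots,A_n\subset\Z^n$ whose convex hulls $\Delta_i$ have positive mixed volume. Let $C$ be a connected component of $V_1\cap\dots\cap V_n$. For $w\in\Z^n$, let $A_i^w$ be the subset of $A_i$ on which $a\mapsto a\cdot w$ is maximal.

\begin{df}\label{df:end}
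An \emph{end} of $C$ is the primitive direction $w$ of an unbounded edge of $C$. It is \emph{odd} if the affine lattice generated by $A_1^w+\dots+A_n^w$ contains an odd point.
\end{df}

A bounded component has no ends. Lifts may be taken over $k\Puiseux$, or over any complete discretely valued field with residue field $k$. For a lift $f=(f_1,\dots,f_n)$, the multiplicity $\mult_C(f)\in\GW(k)$ is the initial class of the sum of the local $\A^1$-degrees of $f$ at its zeros over $C$ (Definition~\ref{df:mult}). These zeros may be multiple or inseparable. We only ask that $f$ have no zeros at infinity over $C$, which is automatic if $C$ is bounded.

Let $v=a_1+\dots+a_n$ be a vertex of the dual subdivision of $V_1\cup\dots\cup V_n$. Consider the piecewise affine map $\R^n\to\R^n$ whose $i$th coordinate is the tropical monomial of $V_i$ at $a_i$, minus the maximum of its monomials at the other vertices. Let $\epsilon_C(v)\in\Z$ be the Brouwer degree of this map at its zeros on $C$ (Definition~\ref{df:eps}). Finally, let $m_C$ be the stable intersection number along $C$.

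\begin{thm}[Main Theorem]\label{thm:main}
Let $k$ be any field. Suppose that $C$ is bounded or, more generally, has no odd end. Then every lift $f$ of $\tV_1,\dots,\tV_n$ with no zeros at infinity over $C$ satisfies
\begin{equation}\label{eq:main}
\mult_C(f)=\sum_{v}\epsilon_C(v)\qinv{\alpha_v}+\frac{m_C-\sum_v\epsilon_C(v)}{2}\,h\in\GW(k),
\end{equation}
where $v$ runs over the odd vertices of the dual subdivision of $V_1\cup\dots\cup V_n$. This class is also the sum of the multiplicities \eqref{eq:JPP} of the points into which $C$ splits under any small generic translation of the $\tV_i$.
\end{thm}

For a transverse point, $\epsilon_C(v)$ equals $\epsilon_P(v)$ at the corners of $P$ and vanishes elsewhere. Since $h-\qinv\alpha=\qinv{-\alpha}$, we recover \eqref{eq:JPP}, now in all characteristics.

For an arbitrary component we prove a formula with one explicit correction term for each odd end (Theorem~\ref{thm:general}). Writing $f_i^w$ for the part of $f_i$ supported on $A_i^w$, it has the following consequence.

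\begin{coro}\label{cor:trunc}
For every component $C$, the class $\mult_C(f)$ depends only on $\tV_1,\dots,\tV_n$ and on the truncations $f_i^w$ at the odd ends $w$ of $C$.
\end{coro}

The correction terms cannot be avoided. Call an end $w$ \emph{essential} if $\sum_{i\in J}A_i^w$ has dimension at least $|J|$ for every nonempty $J\subsetneq\{1,\dots,n\}$.

\begin{thm}\label{thm:sharp}
Suppose that $C$ has an end which is odd and essential. Then some enrichment of $V_1,\dots,V_n$ has two lifts over $\R\Puiseux$, without zeros at infinity, whose multiplicities along $C$ have different signatures.
\end{thm}

If $n=2$, or if the $\Delta_i$ have a common normal fan, then every end is essential. In these cases the range of Theorem~\ref{thm:main} is exact.

\begin{coro}\label{cor:iff}
Suppose that $n=2$ or that $\Delta_1,\dots,\Delta_n$ have the same normal fan. Then $\mult_C(f)$ is independent of the lift, for every field and every enrichment, if and only if $C$ has no odd end.
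\end{coro}

For other polytopes an odd end that is not essential can be harmless (Example~\ref{ex:cancel}). We do not give an exact criterion for components that have odd ends, none of them essential.

\subsection{Related work}
Formula \eqref{eq:JPP} is explained in Pauli's lecture notes \cite{Pa} and used by Tiggemann \cite{Ti}, in both cases for transverse intersections. Tiggemann answers the orientability conjecture of \cite{JPP} and describes relative orientability on toric varieties by odd points on supporting hyperplanes. Definition~\ref{df:end} is a local condition of the same kind.

The rank of \eqref{eq:main} is a case of the lifting theorem of Osserman and Rabinoff \cite{OR}. We borrow their idea of translating the hypersurfaces in an analytic family. The number of zeros is constant in such a family, but the bilinear form need not be, and our work is to control how it changes. The integers $\epsilon_C(v)$ are modelled on the combinatorial coefficients in the residue formula of Gelfond and Khovanskii \cite{GK}, which Soprounov \cite{So} extended to all characteristics. Over the reals, Le Texier \cite{LT} studies intersections of non-singular real tropical plane curves, and Bihan \cite{Bi} computes the degree of a sparse map on the positive orthant from its vertex coefficients under a half-space condition.

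\subsection{Outline}
Sections~\ref{sec:forms} and~\ref{sec:trop} collect what we need about bilinear forms and tropical geometry. Section~\ref{sec:mult} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:trunc}. Section~\ref{sec:app} proves Theorem~\ref{thm:sharp} and derives versions of the theorems of B\'ezout and Bernstein--Kushnirenko.

\section{Background on $\A^1$-enumerative geometry}\label{sec:forms}

\subsection{The Grothendieck--Witt ring and the initial map}
All forms are symmetric and bilinear. The following facts hold in every characteristic \cite[\S\S1--4]{EKM}. The group $\GW(k)$ has generators $\qinv a$, for $a\in k^\times/(k^\times)^2$, and defining relations
\[\qinv a+\qinv b=\qinv{a+b}+\qinv{ab(a+b)}\qquad(a+b\neq0).\]
We have $\qinv a+\qinv{-a}=h$. More generally, a nondegenerate form with a totally isotropic subspace of half its dimension has class in $\Z h$. Every form can be diagonalized after adding $\qinv1$. A class is determined by its rank and its image in $\W(k)=\GW(k)/\Z h$.

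Let $K$ be a discretely valued field with valuation ring $\cO$, uniformizer $t$ and residue field $k$. Put $\ini(ut^j)=\bar u$ for $u\in\cO^\times$. Then
\[\Ini=\Ini_t\colon\GW(K)\to\GW(k),\qquad\qinv a\mapsto\qinv{\ini a}\]
is well defined. Indeed, the relation above becomes trivial if $\val a\neq\val b$. If $\val a=\val b$, it becomes the same relation over $k$, or else $h=h$ when the initial terms cancel. If a form contains a self-dual $\cO$-lattice, then its initial class is the reduction of that lattice: add $\qinv1$ and lift an orthogonal basis.

From now on $K$ is complete. Replacing $K$ by $K(t^{1/\nu})$, with uniformizer $t^{1/\nu}$, is compatible with $\Ini$ and only rescales valuations. We use this freely to make finitely many rational valuations integral. Finitely many Puiseux series lie in some $k((t^{1/\nu}))$, so our results apply to $k\Puiseux$. For that field and $\operatorname{char}k\neq2$, the map $\Ini$ is the isomorphism of \cite{MPS} used in \cite{JPP}. In general it is not injective.

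\subsection{Residue forms}
Let $\Lambda$ be a Noetherian ring. Let $g=(g_1,\dots,g_n)$ be elements of $\Lambda[x_1,\dots,x_n]$, possibly with some variables inverted. Let $E$ be a direct factor of the quotient by $(g)$ which is finite over $\Lambda$. Then $E$ is projective over $\Lambda$, and the Grothendieck residue $u\mapsto\Res{u\,dx}{g}$ is a linear map $E\to\Lambda$. It has the following properties; see \cite{SS}, \cite[Appendix F]{Ku} and \cite[III.9]{Ha}.
\begin{itemize}
\item[(R1)] The \emph{residue form} $(u,u')\mapsto\Res{uu'dx}{g}$ is unimodular. The residue is additive in $E$, commutes with base change, and is invariant under changes of coordinates.
\item[(R2)] $\Res{u\det\operatorname{Jac}(g)\,dx}{g}=\Tr_{E/\Lambda}(u)$.
\item[(R3)] Suppose that $g'=Mg$ for a matrix $M$ near $\Spec E$, and that $g'$ has the same zero set there. Then $\Res{u\,dx}{g}=\Res{u\det M\,dx}{g'}$.
\item[(R4)] If $\Lambda=K[s]/(\psi)$ and $c=\Res{u\,dx}{g}\in\Lambda$, then $\Res{c\,ds}{\psi}=\Res{u\,ds\wedge dx}{\psi,\,g}$.
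\end{itemize}
Over a field, the class of the residue form is the sum of the local $\A^1$-degrees of $g$ at the points of $\Spec E$ \cite{KW,BW}. For \'etale $E$ it is $\Tr_{E/\Lambda}\qinv{\det\operatorname{Jac}g}$, by (R2).

\subsection{Specialization}
For Laurent polynomials $f_i=\sum_a c_{i,a}x^a$ over $K$ and $p\in\Q^n$, let $\ini_pf_i$ be the sum of the terms $\ini(c_{i,a})x^a$ for which $a\cdot p-\val c_{i,a}$ is maximal. A point $z$ of the torus \emph{lies over} $p$ if $-\val z=p$. We write $q(f)$ for the residue form of all zeros in the torus, and $q_p(f)$ for that of the zeros over $p$, whenever there are finitely many.

\begin{lm}\label{lm:reduce}
If $\ini_pf$ has finitely many zeros in the torus, then $f$ has finitely many zeros over $p$, and $\Ini q_p(f)=q(\ini_pf)$.
\end{lm}

\begin{proof}
We may assume that $p\in\Z^n$. Rescaling the variables and the equations by powers of $t$ multiplies the residue form by a power of $t$, which does not affect $\Ini$. So we may assume that $p=0$ and that $f_i\in\cO[x^{\pm1}]$ reduces to $\ini_pf_i$. The algebra $\cO[x^{\pm1}]/(f)$ has finite special fibre and $\cO$ is henselian. It therefore splits as $E\times E'$, with $E$ finite over $\cO$ and $E'/tE'=0$. The points of $E\otimes K$ are the zeros over $0$. By (R1), $E$ is a self-dual lattice in $q_0(f)$ with reduction $q(\ini_0f)$.
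\end{proof}

Let $R$ be the $t$-adic completion of $\cO[s^{\pm1}]$, and put $B=R[1/t]$ and $F=\Frac R$. The Dedekind domain $B$ is the ring of analytic functions on the circle $\val s=0$. Its maximal ideals are the closed points of $\Spec K[s^{\pm1}]$ on that circle, with the same completed local rings. Put also $R'=\cO[s]_{(t,s)}$. The $t$-adic valuations of $F$ and $\Frac R'$ have residue field $k(s)$, so $\Ini_s\Ini_t$ takes values in $\GW(k)$.

\begin{lm}\label{lm:rigid}
\begin{enumerate}
\item If $q$ is a unimodular form over $B$, then $\Ini(q|_{s=1})=\Ini_s\Ini_tq$.
\item If $q$ is a unimodular form over $R'[1/t]$, then $\Ini(q|_{s=0})=\Ini_s\Ini_tq$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\Lambda$ be $R$ or $R'$, a regular domain of dimension two. We extend $q$ to $\Lambda$ by the argument of \cite{CTS}. After adding $\qinv1$ and adjoining $\sqrt t$, we can diagonalize $q$ over $\Frac\Lambda$ with entries that are units in $\Lambda_{(t)}$. This gives a self-dual $\Lambda_{(t)}$-lattice. Its intersection $\mathcal N$ with the given $\Lambda[1/t]$-module is a finitely generated reflexive $\Lambda$-module, hence projective. The form on $\mathcal N$ is unimodular, because it is so at every prime of height one.

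Let $\bar q$ be the form on $\mathcal N/t\mathcal N$. Its generic fibre is $\Ini_tq$. Its fibre at $s=1$ in case (1), or at $s=0$ in case (2), is the initial class of the corresponding fibre of $q$. This proves (2).

In case (1), $\bar q$ is unimodular over $k[s^{\pm1}]$. By Milnor's exact sequence \cite[\S21]{EKM}, a class in $\W(k(s))$ whose second residues vanish at all closed points of $\A^1_k$ comes from $\W(k)$. Hence $\bar q=q_0+\qinv sq_1$ in $\W(k(s))$, with $q_0,q_1\in\W(k)$. Both $\Ini_{s-1}$ and $\Ini_s$ send this class to $q_0+q_1$. The ranks also agree, so (1) follows.
\end{proof}

\section{Background on tropical geometry}\label{sec:trop}

\subsection{Enriched tropical hypersurfaces and their lifts}
Let $\varphi_i\colon A_i\to\Q$ be a function that agrees with its lower convex envelope. After rescaling we assume that it is integral. Put $\ell_{i,a}(p)=a\cdot p-\varphi_i(a)$, and let $S_i(p)$ be the set of $a\in A_i$ for which $\ell_{i,a}(p)$ is maximal. Then
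\[V_i=\{p\in\R^n:|S_i(p)|\geq2\}.\]
We call $a\in A_i$ a \emph{vertex} if $S_i(p)=\{a\}$ for some $p$. These are the vertices of the dual subdivision of $V_i$. An enrichment assigns a class $\alpha_{i,a}\in k^\times/(k^\times)^2$ to each vertex.

A \emph{lift} of $V_i$ is a polynomial $f_i=\sum_{a\in A_i}c_{i,a}x^a$ with $\val c_{i,a}\geq\varphi_i(a)$ for all $a$, and with equality at the vertices. It is a lift of $\tV_i$ if moreover $\ini c_{i,a}$ represents $\alpha_{i,a}$ at each vertex.

For a tuple $\ba=(a_1,\dots,a_n)$ of vertices, put $\alpha_\ba=\prod_i\alpha_{i,a_i}$, and call $\ba$ odd if $\sum a_i$ is odd. The vertices $v$ of the dual subdivision of $\bigcup V_i$ correspond to the tuples for which some $p$ satisfies $S_i(p)=\{a_i\}$ for all $i$. We identify $v=\sum a_i$ with its tuple.

\subsection{Tropical intersections}\label{ss:stable}
The sets on which $(S_1(p),\dots,S_n(p))$ is constant are the relatively open cells of a polyhedral complex $\Sigma$. Each component $C$ of $\bigcap V_i$ is a subcomplex. The recession cones of the cells belong to the normal fan of the $n$-dimensional polytope $\Delta=\sum\Delta_i$. In particular the cells contain no lines, and the ends of $C$ are outer facet normals of $\Delta$. Conversely, if $C$ contains a ray in the direction of a primitive facet normal $w$, then $w$ is an end of $C$.

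Let $\Star_pV_i$ be the tropical hypersurface of $p'\mapsto\max_{a\in S_i(p)}a\cdot p'$. We recall the displacement rule for stable intersections \cite[\S3.6]{MS}. Choose $\tau=(\tau_1,\dots,\tau_n)\in(\Z^n)^n$ outside a certain finite union of proper linear subspaces. For each $p$, the hypersurfaces $\Star_pV_i+\tau_i$ then meet in finitely many points $p'$, all transverse. They do not meet unless $p$ is a vertex of $\Sigma$. For small $\delta>0$, the points $p+\delta p'$ are exactly the intersection points of the $V_i+\delta\tau_i$.

Each pair $(p,p')$ has a dual parallelepiped $P=\sum[a_i,b_i]$, where $a_i,b_i\in A_i$ are vertices. Let $\mathcal P_C$ be the list of these parallelepipeds for $p\in C$. The stable intersection number is $m_C=\sum_{P\in\mathcal P_C}\Vol P$. A corner of $P$ is a choice of one endpoint in each segment. If the chosen endpoints are $a_i$ and the others are $b_i$, its sign is
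\[\epsilon_P(\ba)=\sign\det(a_1-b_1,\dots,a_n-b_n).\]

\subsection{Zeros at infinity}
Let $X$ be the toric variety of $\Delta$ over $K$. For $w\in\Z^n$, let $O_w$ be the orbit containing the limits $\lim_{\lambda\to\infty}\lambda^wx$ of points $x$ of the torus. The monomials $(t^{\varphi_i(a)}x^a)_{a\in A_i}$ define a morphism $\rho_i\colon X\to\mathbb P^{|A_i|-1}$, and $f_i$ is a section of $\rho_i^*\cO(1)$. A \emph{zero at infinity} is a common zero of these sections outside the torus. The zeros in $O_w$ are given by the truncations $f_i^w$.

For a point $z$ of $X$ over a real-valued extension of $K$, let $S_i(z)$ index the coordinates of $\rho_i(z)$ of least valuation. If $z$ is a point of the torus over $p$, then $S_i(z)=S_i(p)$. If $z\in O_w$ is the limit of such a point, then $S_i(z)=S_i(p+\lambda w)$ for $\lambda\gg0$. Thus $z$ determines a cell of $\Sigma$, and we say that $z$ \emph{lies over} $C$ if this cell is in $C$. Every zero of a lift lies over some component of $\bigcap V_i$. No point at infinity lies over a bounded component.

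A \emph{family} is a system $f_s$ with coefficients $c_{i,a}(s)\in K[s^{\pm1}]$ such that $t^{-\varphi_i(a)}c_{i,a}(s)$ belongs to $R$, and to $R^\times$ when $a$ is a vertex. Let $Z\subset X\times\Spec B$ be its zero scheme.

\begin{lm}\label{lm:split}
The scheme $Z$ is a disjoint union of open and closed subschemes $Z_C$, indexed by the components of $\bigcap V_i$, with the following property. Let $z$ be a point of $Z$ over a real-valued extension of $K$, such that $R$ maps to the valuation ring. Then $z$ belongs to $Z_C$ if and only if it lies over $C$.
\end{lm}

\begin{proof}
Let $\mathcal Z$ be the closure of the image of $Z$ in $\prod_i\mathbb P^{|A_i|-1}_R$, and let $\mathcal Z_0$ be its subscheme $t=0$. Every point of $\mathcal Z_0$ is the reduction of some $z$ as in the statement. Its nonzero coordinates are indexed by the sets $S_i(z)$, so it determines a cell of $\bigcap V_i$.

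Under specialization in $\mathcal Z_0$ these sets can only shrink. The old cell is then a face of the new one, and both lie in the same component. The components therefore divide $\mathcal Z_0$ into finitely many constructible sets that are stable under specialization. These sets are closed, and hence also open. Since $\mathcal Z$ is proper over the $t$-adically complete ring $R$, the theorem on formal functions lifts the corresponding idempotents to $\mathcal Z$. Pull them back to $Z$.
\end{proof}

Let $\A^N$, with $N=\sum|A_i|$, be the space of all systems with supports $A_i$. Call a system \emph{bad} if it has infinitely many zeros in $X$, or a zero in an orbit of codimension at least two.

\begin{lm}\label{lm:bad}
The bad systems form a closed subset of $\A^N$ of codimension at least two. A general system has no zeros at infinity.
\end{lm}

\begin{proof}
The universal zero scheme in $X\times\A^N$ is a vector bundle of rank $N-n$ over $X$. It is thus irreducible of dimension $N$, and it is proper over $\A^N$. Its part over the orbits of codimension at least $c$ has dimension at most $N-c$.

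The mixed volume is positive, so some system of binomials has an isolated zero. The points that are not isolated in their fibre over $\A^N$ therefore form a closed set of dimension at most $N-1$. Its image has dimension at most $N-2$.
\end{proof}

\section{Enriched multiplicities of components}\label{sec:mult}

\subsection{The multiplicity}
We write $\one=(1,\dots,1)$. Let $f$ be a lift with no zeros at infinity over $C$. Apply Lemma~\ref{lm:split} to the constant family. It shows that the zeros of $f$ over $C$ form a proper scheme, open and closed in the zero scheme of $f$. This scheme lies in the torus, so it is finite.

\begin{df}\label{df:mult}
Let $q_C(f)$ be the residue form of the zeros of $f$ over $C$. The \emph{enriched multiplicity} of $f$ along $C$ is $\mult_C(f)=\Ini q_C(f)\in\GW(k)$.
\end{df}

By (R2), this extends the definition in \cite{JPP}.

\subsection{The combinatorial coefficients}
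For a tuple $\ba$ of vertices, define $\Phi_\ba\colon\R^n\to\R^n$ by
\[\Phi_{\ba,i}(p)=\ell_{i,a_i}(p)-\max\{\ell_{i,b}(p):b\in A_i\text{ a vertex},\ b\neq a_i\}.\]
Its zeros are the points $p\in\bigcap V_i$ with $a_i\in S_i(p)$ for all $i$. They form a subcomplex of $\Sigma$.

If $\ba$ is odd and $C$ has no odd end, then $C\cap\Phi_\ba^{-1}(0)$ is compact. Otherwise it would contain an unbounded edge, say with direction $w$. Then $a_i\in A_i^w$ for all $i$, and $w$ would be an odd end.

\begin{df}\label{df:eps}
In this situation, let $U$ be a bounded open neighbourhood of $C\cap\Phi_\ba^{-1}(0)$ whose closure meets no other component of $\bigcap V_i$. We define $\epsilon_C(\ba)$ to be the Brouwer degree $\deg(\Phi_\ba,U,0)$.
\end{df}

Before turning to the proof, we check Theorem~\ref{thm:main} on an example.

\begin{ex}
Let $a,b,c,a',b',c'\in\cO^\times$ and
\[f_1=a+bx_1^2+cx_2,\qquad f_2=a't+b'x_1+c'x_1x_2 .\]
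The tropical curves meet in the segment $C=[-1,0]\times\{0\}$, with $m_C=3$. The only odd vertex is $v=(2,0)+(1,1)$. Near the origin, its only zero, $\Phi_v(p)=(2p_1-\max(0,p_2),\,p_2)$. So $\epsilon_C(v)=1$, and the theorem gives $\qinv{\ini(bc')}+h$.

Eliminating $x_2$ identifies $q_C(f)$ with the residue form of
\[bc'x_1^3+(ac'-b'c)x_1-a'ct,\]
which is indeed $\qinv{bc'}+h$. The positions of the zeros do depend on the lift. If $ac'-b'c$ is a unit, they lie over the endpoints of $C$. If $ac'=b'c$, they all lie over $(-1/3,0)$, and when $\operatorname{char}K=3$ they form a single inseparable point.
\end{ex}

\begin{lm}\label{lm:degree}
If $C$ has no odd end, then $\sum_{P\in\mathcal P_C}\mult(P)$ equals the right hand side of \eqref{eq:main}.
\end{lm}

\begin{proof}
Fix an odd tuple $\ba$, and let $\Phi^\delta$ have coordinates $\Phi_{\ba,i}(p-\delta\tau_i)$. For small $\delta>0$ its zeros in $U$ are the points $p+\delta p'$, with $p\in C$, whose parallelepiped $P$ has the corner $\ba$. Near such a zero, $\Phi^\delta$ is affine and its matrix has rows $a_i-b_i$. As $\Phi^\delta$ converges uniformly to $\Phi_\ba$, we get
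\[\epsilon_C(\ba)=\sum_{P\in\mathcal P_C\text{ with corner }\ba}\epsilon_P(\ba).\]
Hence $\sum_P\mult(P)=\sum_{\ba\text{ odd}}\epsilon_C(\ba)\qinv{\alpha_\ba}$ in $\W(k)$.

If $\ba$ is not a vertex of the dual subdivision of $\bigcup V_i$, then the image of $\Phi_\ba$ misses the open positive orthant, so $\epsilon_C(\ba)=0$. The two classes in the statement therefore agree in $\W(k)$. Comparing ranks shows that $m_C-\sum_v\epsilon_C(v)$ is even and that they agree in $\GW(k)$.
\end{proof}

\subsection{Binomial systems in every characteristic}

\begin{prop}\label{prop:binomial}
Let $k$ be any field. Let $g_i=\alpha_ix^{a_i}+\beta_ix^{b_i}$ with $\alpha_i,\beta_i\in k^\times$, and assume that the vectors $a_i-b_i$ are linearly independent over $\Q$. Then $q(g)=\mult(P)$ for $P=\sum[a_i,b_i]$.
\end{prop}

\begin{proof}
Let $L$ be the lattice spanned by the $a_i-b_i$, and put $v_0=\sum a_i$. We first work over $\Z[\alpha_i^{\pm1},\beta_i^{\pm1}]$, with indeterminate coefficients. The quotient $E$ of the Laurent polynomial ring by $(g)$ is graded by $\Z^n/L$. Each graded piece is free of rank one, generated by any monomial of its degree. So $\Tr(1)=\Vol P$, and $\Tr(x^m)=0$ for $m\notin L$. In $E$ we have
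\[\det\operatorname{Jac}g=\det(a_1-b_1,\dots,a_n-b_n)\,\alpha_1\cdots\alpha_n\,x^{v_0-\one},\]
and there is a similar identity for every corner $v$. The base ring is torsion free, so (R2) gives
\[\Res{x^{v-\one}dx}{g}=\frac{\epsilon_P(v)}{\alpha_v},\qquad\Res{x^mdx}{g}=0\quad\text{for }m\notin v_0-\one+L .\]
By base change, these identities hold over $k$.

The residue form thus pairs the piece of degree $m$ only with the piece of degree $v_0-\one-m$. Two distinct paired pieces contribute $h$. A piece is paired with itself exactly when $2m+\one\in v_0+L$. The corners of $P$ are a system of representatives for $v_0+L$ modulo $2L$. So in this case the class $m+L$ contains exactly one $m$ for which $v=2m+\one$ is a corner. The self-paired pieces therefore correspond bijectively to the odd corners $v$, and they contribute $\qinv{\epsilon_P(v)\alpha_v}$.
\end{proof}

\subsection{The contribution of an end}\label{ss:end}
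Consider a family $f_s$ for which the generic fibre of $Z_C$ lies in the torus. That fibre is finite; let $q$ be its residue form over $F$. We describe $q$ at the values of $s$ where zeros move to infinity.

Let $w$ be an end of $C$; this forces $n\geq2$. Choose monomial coordinates $y,\xi_1,\dots,\xi_{n-1}$ on the torus whose exponents have scalar products $-1,0,\dots,0$ with $w$. Choose them with
\[\frac{dy}{y}\wedge\frac{d\xi}{\xi}=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad\text{where }\frac{d\xi}{\xi}=\frac{d\xi_1}{\xi_1}\wedge\dots\wedge\frac{d\xi_{n-1}}{\xi_{n-1}}.\]
The union of the torus and $O_w$ is $\Spec K[y,\xi^{\pm1}]$, and $O_w$ is the divisor $y=0$. Choose $a_i\in A_i^w$ and write
\[f_{i,s}=x^{a_i}g_i(s,y,\xi),\qquad\bar g=g|_{y=0},\qquad x^{\one-\sum a_i}=y^j\xi^\mu .\]
Let $L_w\subset\Z^{n-1}$ be the lattice generated by the differences within each $A_i^w$. The $\xi$-exponents of $\bar g$ lie in $L_w$, and
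\begin{equation}\label{eq:odd}
w\text{ is odd}\iff j\text{ is even and }\mu\in L_w+2\Z^{n-1}.
\end{equation}
Let $\mathcal E$ be the set of ends of $C$ for which $j$ is even.

Let $\fp$ be a closed point of $\Spec B$, with minimal polynomial $\varpi(s)$ and completed local ring $D$. For $c\in\Frac D$, put $\res_\fp c=\Res{\varpi^\nu c\,ds}{\varpi^\nu}$ with $\nu\gg0$. By (R1), $c$ belongs to $D$ if and only if $\res_\fp$ vanishes on $cD$.

Let $H_{w,\fp}$ be the product of the local rings of $K[s^{\pm1},\xi^{\pm1}]/(\bar g)$ at the closed points that lie over $\fp$ and over $C$. When it is finite over $K$, it carries the nondegenerate form
\[\gamma_w(u,u')=\Res{uu'\xi^\mu\,ds\wedge d\xi/\xi}{\bar g}.\]

\begin{prop}\label{prop:end}
Suppose that the fibre of $Z_C$ over $\fp$ is finite and lies in orbits of codimension at most one. Then each $H_{w,\fp}$ is finite over $K$. Over $\Frac D$, the form $q$ is the orthogonal sum of a form with a self-dual lattice and of forms $b_w$, for $w\in\mathcal E$. Each $b_w$ has a lattice $E_w$ which contains its dual $E_w^\vee$ and satisfies
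\[E_w/E_w^\vee=H_{w,\fp},\qquad\res_\fp b_w(u,u')=-\gamma_w(u,u')\quad(u,u'\in E_w).\]
\end{prop}

\begin{proof}
The scheme $Z_C\times_BD$ is proper with finite closed fibre. So it is finite over $D$, and it is a disjoint union of local schemes. Those with closed point in the torus give a self-dual lattice, by (R1). Every other closed point lies in $O_w$ for an end $w$ of $C$.

The local schemes with closed point in $O_w$ form the spectrum of a finite direct factor $E_w$ of $D[y,\xi^{\pm1}]/(g)$. The function $y$ is invertible on its generic fibre. Hence $E_w/yE_w$ has finite length and equals $H_{w,\fp}$. By (R1) and (R3), the corresponding summand of $q$ is
\[(u,u')\mapsto\Res{uu'y^{j-1}\xi^\mu\,dy\wedge d\xi/\xi}{g}.\]
Its isometry class depends on $j$ only modulo $2$. If $j$ is odd, we take $j=1$, and $E_w$ is self-dual. If $j$ is even, we take $j=0$ and call the form $b_w$. Then $E_w^\vee=yE_w$.

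In the local rings of $K[s^{\pm1},y,\xi^{\pm1}]$ at the closed points in question, write $\varpi^\nu\equiv y\eta$ modulo $(g)$. Applying (R4) and then (R3), we find
\[\res_\fp b_w(u,u')=\Res{uu'\eta\,\xi^\mu\,ds\wedge dy\wedge d\xi/\xi}{\varpi^\nu,\ g}=\Res{uu'\xi^\mu\,ds\wedge dy\wedge d\xi/\xi}{y,\ g}.\]
Exchange $ds$ and $dy$, and apply (R4) to the equation $y=0$. The result is $-\gamma_w(u,u')$.
\end{proof}

\subsection{A formula for every component}
Let $f$ be a lift with coefficients $c_{i,a}$ and no zeros at infinity over $C$. Take $\tau$ as in Section~\ref{ss:stable}. Put $\omega_{i,a}=a\cdot\tau_i$ if $a$ is a vertex, and $\omega_{i,a}=a\cdot\tau_i+1$ otherwise. We use the family
\begin{equation}\label{eq:family}
f_{i,s}=\sum_{a\in A_i}s^{\omega_{i,a}}\bigl(c_{i,a}+(s-1)r_{i,a}\bigr)x^a,\qquad\val r_{i,a}>\varphi_i(a).
\end{equation}
At $s=1$ it equals $f$. We choose $r\in K^N$ so that $f_s$ is not bad for any $s\in\overline K\setminus\{0,1\}$. This is possible. For each such $s$, the map $r\mapsto f_s$ is an affine isomorphism. By Lemma~\ref{lm:bad}, the pairs $(s,r)$ with $f_s$ bad therefore form a variety of dimension at most $N-1$. On the other hand, the $r$ allowed in \eqref{eq:family} are Zariski dense.

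The fibre of $Z_C$ at $s=1$ lies in the torus. By properness, so do the generic fibre and all but finitely many closed fibres. Proposition~\ref{prop:end} thus applies at every $\fp$, and $H_w=\prod_\fp H_{w,\fp}$ is finite over $K$.

Let $\sigma\in H_w$ be the class of the coordinate $s$. Its eigenvalues have valuation $0$ and differ from $1$. For a unit $\psi$ of $H_w$, or of a scalar extension of $H_w$, write $\gamma_w[\psi]$ for the form $\gamma_w(\psi u,u')$. For $w\in\mathcal E$ put
\[\theta_w=\Ini\gamma_w[-\sigma]-\Ini\gamma_w[1-\sigma]\in\GW(k).\]
Given $C$, $\tau$ and $r$, this class depends only on the truncations $f_i^w$.

\begin{thm}\label{thm:general}
For every field $k$, every component $C$ and every lift $f$ with no zeros at infinity over $C$,
\[\mult_C(f)=\sum_{P\in\mathcal P_C}\mult(P)+\sum_{w\text{ odd end of }C}\theta_w .\]
\end{thm}

\begin{proof}
Let $q$ be the residue form of the generic fibre of $Z_C$. We compute $\Ini_s\Ini_tq$, compare it with the fibre at $s=1$, and then discard the ends that are not odd.

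\emph{Step 1: the generic fibre.} Let $\bar c_{i,a}\in k$ be the reduction of $t^{-\varphi_i(a)}c_{i,a}$. For rational $p$, the $t$-adic initial forms of the family are
\[\ini_pf_{i,s}=\sum_{a\in S_i(p)}\bar c_{i,a}s^{\omega_{i,a}}x^a\in k(s)[x^{\pm1}].\]
Now tropicalize these polynomials over $k((s))$. By the choice of $\omega$, a monomial that is not a vertex is never maximal, and the tropical hypersurfaces are $\Star_pV_i+\tau_i$. They meet in finitely many points $p'$. At each of them the initial system consists of binomials with coefficients in the classes $\alpha_{i,a}$.

By Lemma~\ref{lm:reduce} over $k((s))$ and Proposition~\ref{prop:binomial}, the system $\ini_pf_s$ has finitely many zeros in the torus, and $\Ini_sq(\ini_pf_s)$ is the sum of $\mult(P)$ over the pairs $(p,p')$. Apply Lemma~\ref{lm:reduce} again, over the $t$-adic completion of $F$, and sum over $p\in C$. By Lemma~\ref{lm:split} we obtain
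\begin{equation}\label{eq:generic}
\Ini_s\Ini_tq=\sum_{P\in\mathcal P_C}\mult(P).
\end{equation}

\emph{Step 2: a unimodular form on the circle.} Consider the form
\[Q=q\oplus\bigoplus_{w\in\mathcal E}\gamma_w[(s-\sigma)^{-1}]\]
over $F$. We claim that it has a self-dual lattice at every $\fp$. For $\fp'\neq\fp$, the element $s-\sigma$ is a unit in $H_{w,\fp'}\otimes_KD$, so this lattice is self-dual. By Proposition~\ref{prop:end}, it remains to treat $b_w\oplus b_w'$, where $b_w'$ is the form $\gamma_w[(s-\sigma)^{-1}]$ on $H\otimes_K\Frac D$ and $H=H_{w,\fp}$.

The dual of $H\otimes D$ under $b_w'$ is $(s-\sigma)(H\otimes D)$, and the quotient is $H$. Choose $\chi=\varpi^\nu$ with $\chi(\sigma)=0$ in $H$. Then $\chi(s)/(s-\sigma)$ is a monic polynomial in $s$ of degree $\deg\chi-1$. It follows that $\res_\fp b_w'(u,u')=\gamma_w(u,u')$ for $u,u'\in H$.

Thus the lattice $\mathcal M=E_w\oplus(H\otimes D)$ has $\mathcal M/\mathcal M^\vee=H\oplus H$, and $\res_\fp$ of the form induces $(-\gamma_w)\oplus\gamma_w$ on this quotient. Let $\mathcal N\subset\mathcal M$ be the preimage of the diagonal. It is a $D$-submodule on which $\res_\fp$ of the form vanishes, so $\mathcal N\subset\mathcal N^\vee$. The modules $\mathcal N^\vee/\mathcal M^\vee$, $\mathcal M/\mathcal N$ and $\mathcal N/\mathcal M^\vee$ have the same length. Hence $\mathcal N=\mathcal N^\vee$, which proves the claim.

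The $B$-lattice $\Gamma(Z_C,\cO_{Z_C})\oplus\bigoplus_{w\in\mathcal E}(H_w\otimes B)$ is already self-dual at $s=1$ and at all but finitely many other points. Replacing it at those points by self-dual lattices makes $Q$ a unimodular form over $B$, with
\[Q|_{s=1}\cong q_C(f)\oplus\bigoplus_{w\in\mathcal E}\gamma_w[1-\sigma].\]

The characteristic polynomial of $\sigma$ lies in $\cO[s]$, and its constant term is a unit. So $\gamma_w[(s-\sigma)^{-1}]$ is unimodular over $R'[1/t]$. By Lemma~\ref{lm:rigid}(2), its image under $\Ini_s\Ini_t$ is $\Ini\gamma_w[-\sigma]$. Lemma~\ref{lm:rigid}(1) for $Q$, together with \eqref{eq:generic}, now gives
\[\mult_C(f)=\sum_{P\in\mathcal P_C}\mult(P)+\sum_{w\in\mathcal E}\theta_w .\]

\emph{Step 3: ends that are not odd.} Let $w\in\mathcal E$ be such an end. By \eqref{eq:odd}, there is a homomorphism $\Z^{n-1}\to\Z/2$ that kills $L_w$ but not $\mu$. It defines a $\Z/2$-grading of $K[s^{\pm1},\xi^{\pm1}]$ in which $s$ and $\bar g$ have degree $0$. Equivalently, the group scheme $\Spec K[\zeta]/(\zeta^2-1)$ acts, multiplying elements of degree $1$ by $\zeta$. The action preserves the set of points over $C$, so $H_w=H^0\oplus H^1$ is graded.

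The action also fixes $ds\wedge d\xi/\xi$. By (R1), for $u\in H^1$ the residue $\Res{u\,ds\wedge d\xi/\xi}{\bar g}\in K$ is therefore unchanged by multiplication by $\zeta$ in $K[\zeta]/(\zeta^2-1)$. So it is zero, also in characteristic $2$.

Since $\sigma\in H^0$ and $\xi^\mu\in H^1$, the subspace $H^0$ is totally isotropic for both $\gamma_w[-\sigma]$ and $\gamma_w[1-\sigma]$. It has half the dimension of $H_w$, because $H^1=\xi^\mu H^0$. The two forms are thus the same multiple of $h$, and $\theta_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:trunc}]
If $C$ has no odd end, Theorem~\ref{thm:general} gives $\mult_C(f)=\sum_{P\in\mathcal P_C}\mult(P)$ for every generic $\tau$. Lemma~\ref{lm:degree} turns this into \eqref{eq:main}.

For the corollary, take two lifts with the same truncations at the odd ends. Choose one $\tau$, and one $r$ that is general for both. The two right hand sides in Theorem~\ref{thm:general} then agree term by term.
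\end{proof}

\section{Odd ends and the theorems of B\'ezout and Bernstein--Kushnirenko}\label{sec:app}

\subsection{Components with an odd end}
To prove Theorem~\ref{thm:sharp}, we let real zeros cross the divisor of an odd end and show that the signature jumps.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $w$ be odd and essential. Let $p$ be a rational point in the relative interior of an unbounded edge of $C$ with direction $w$. After rescaling we assume that $p\in\Z^n$ and work over $K=\R((t))$. We order $K$ by $t>0$, so that $\Ini$ preserves signatures.

Let $z_0\in O_w(K)$ be the limit of the point $t^{-p}$. It lies over $C$. Let $G$ be the finite subgroup of the torus $O_w$ on which the characters in $L_w$ are trivial. Let $\mathcal H\subset\A^N$ be the linear space of systems that vanish at $z_0$. Such systems vanish on all of $z_0G$, which also lies over $C$.

The space $\mathcal H$ contains a lift of $V_1,\dots,V_n$. Indeed, take the coefficient $t^{\varphi_i(a)}$ at each vertex and $0$ elsewhere. Then change the coefficient at one vertex in $S_i(p)$ so that $f_i(z_0)=0$. It keeps its valuation, because $S_i(p)$ contains another vertex and the other terms are all positive. Being a lift is an open condition in the $t$-adic topology, so the lifts are Zariski dense in $\mathcal H$.

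We claim that a general $f\in\mathcal H$ has the following properties, in the coordinates of Section~\ref{ss:end}.
\begin{enumerate}
\item Its zeros at infinity are exactly the points of $z_0G$.
\item The determinant $J_0=\det(\xi_l\,\partial\bar g_i/\partial\xi_l)_{2\leq i\leq n,\,1\leq l\leq n-1}$ is nonzero at $z_0$.
\item It is not bad.
\end{enumerate}

For (1), sort the points $z$ at infinity by the set $J=\{i:\rho_i(z)=\rho_i(z_0)\}$. Vanishing at $z$ imposes $n-|J|$ independent linear conditions on $\mathcal H$. If $z\in O_{w'}$, then $A_i^{w'}=A_i^w$ for $i\in J$, and the characters given by differences within these sets take prescribed values at $z$. If $|J|<n$, these characters span a lattice of rank at least $|J|$, since $w$ is essential. Such $z$ therefore form a set of dimension at most $n-1-|J|$, and a general $f\in\mathcal H$ vanishes at none of them. If $|J|=n$, then $z\in z_0G$.

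For (2), since $w$ is essential, Rado's theorem on independent transversals gives one difference of elements from each of $A_2^w,\dots,A_n^w$ such that these $n-1$ vectors are linearly independent. Binomials with these exponents that vanish at $z_0$ satisfy (2).

For (3), note that the systems with a zero in $O_w$ are the torus translates of the systems in $\mathcal H$. They form the image of an irreducible variety of dimension $N-1$, namely the universal zero scheme over $O_w$. By (1), this map has a finite nonempty fibre, so the image has dimension $N-1$. The set of bad systems is torus invariant and has dimension at most $N-2$, so it cannot contain $\mathcal H$.

Fix a lift $f\in\mathcal H$ with these three properties. For large $\nu$, consider the family
\[f_s=\bigl(f_1+(s-1)t^\nu x^{a_1},\,f_2,\dots,f_n\bigr).\]
All its members with $s\in\cO^\times$ lift the same enrichment. The points $(1,z)$ with $z\in z_0G$ are simple zeros of $\bar g(s,\xi)$, because the Jacobian with respect to $\partial/\partial s$ and the $\xi_l\partial/\partial\xi_l$ is $t^\nu J_0$, and $J_0$ is $G$-invariant. By (1) and properness, only finitely many members of the family have zeros at infinity. By (3), Proposition~\ref{prop:end} applies at $\fp=(s-1)$.

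The algebra $H=H_{w,\fp}$ is the coordinate ring of $z_0G$ and is killed by $s-1$. The other ends contribute nothing at $\fp$. Diagonalizing the lattice $E_w$ over $D=K[[s-1]]$ gives
\[q\cong q'\oplus\qinv{s-1}q''\quad\text{over }K((s-1)),\]
where $q'$ and $q''$ are unimodular over $D$ and $q''|_{s=1}\cong-\gamma_w$. By (R2),
\[\gamma_w=\Tr_{H/K}\qinv{\xi^\mu/(t^\nu J_0)}.\]
By \eqref{eq:odd}, $\xi^\mu$ is a square times a $G$-invariant function. So $\gamma_w\cong\qinv c\Tr_{H/K}\qinv1$ for some $c\in K^\times$. Its signature is $\pm|G(\R)|$, which is not zero.

Hence $q$ has different signatures at the two orderings of $K((s-1))$ that extend the ordering of $K$. Diagonalize $q$ over $F$. For $s_0\neq1$ in $K$ close enough to $1$, evaluating the entries at $s_0$ gives $q_C(f_{s_0})$, and each entry has the sign of its leading term in $s_0-1$. The lifts $f_{s_0}$ with $s_0=1\pm t^{\nu'}$ and $\nu'\gg0$ are therefore as required.
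\end{proof}

Corollary~\ref{cor:iff} follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}. The next example shows that Theorem~\ref{thm:sharp} can fail for an odd end that is not essential.

\begin{ex}\label{ex:cancel}
Let $n=3$, $A_1=A_2=\{0,e_1,e_2\}$, $A_3=\{0,e_3,2e_3\}$ and $\varphi_i=0$. The intersection is a tropical line with the odd end $(1,1,0)$. The system consists of two linear equations in $x_1,x_2$ and one quadratic equation in $x_3$. Its residue form is the product of a form of rank one with $h$. So the multiplicity is $h$ for every lift without zeros at infinity.
\end{ex}

\subsection{B\'ezout's theorem, component by component}

\begin{coro}
Let $\tV_1,\dots,\tV_n$ have degrees $d_1,\dots,d_n$, so that $A_i$ consists of all exponents of degree at most $d_i$. If $\sum d_i\equiv n+1\pmod2$, then \eqref{eq:main} holds for every component. If $\sum d_i\equiv n\pmod2$, then \eqref{eq:main} holds for every component that contains no ray in the direction $\one$. In the second case, the multiplicity of each remaining component depends on the lift, for a suitable real enrichment.
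\end{coro}

\begin{proof}
The only possible ends are $-e_1,\dots,-e_n$ and $\one$. The affine lattice of $-e_l$ lies in a coordinate hyperplane, so it has no odd point. The affine lattice of $\one$ consists of all integer points with coordinate sum $\sum d_i$. It contains an odd point exactly when $\sum d_i\equiv n\pmod2$. Now apply Theorems~\ref{thm:main} and~\ref{thm:sharp}.
\end{proof}

\subsection{The Bernstein--Kushnirenko theorem}
Since transversality is no longer needed, we can apply Theorem~\ref{thm:main} directly to systems with constant coefficients. Take $K=k((t))$ and $\varphi_i=0$. Then $C=\bigcap V_i$ is a union of cones, so it is connected. Its ends are the primitive facet normals $w$ of $\Delta$ for which no $A_i^w$ is a single point. This gives the following result.

\begin{coro}\label{cor:BK}
Let $k$ be any field, and let $f_i\in k[x^{\pm1}]$ have support in $A_i$ and Newton polytope $\Delta_i$. Suppose that for each facet normal $w$ of $\Delta$, either some $A_i^w$ is a single point, or the affine lattice generated by $\sum A_i^w$ has no odd point. If $f$ has no zeros at infinity, then
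\[\sum_{z}\deg_z^{\A^1}f=\sum_v\epsilon_C(v)\qinv{\alpha_v}+\frac{\MV(\Delta_1,\dots,\Delta_n)-\sum_v\epsilon_C(v)}{2}\,h .\]
Here $z$ runs over the zeros in the torus, $v$ runs over the odd vertices of $\Delta$, and $\alpha_v$ is the coefficient of $x^v$ in $f_1\cdots f_n$.
\end{coro}

If the second alternative holds for all facets, the count is a multiple of $h$, as in the oriented cases treated in \cite{JPP,Ti}. If the first alternative holds for all facets, the polytopes are developed, as in \cite{GK,So}. Then $C=\{0\}$, and the formula holds for every system with these Newton polytopes. The answer need not be a multiple of $h$ in this case.

\subsection{The count over the valued field}
Outside residue characteristic $2$, the formula holds before applying $\Ini$. This covers, for example, $K=\Q_p$ for odd $p$.

\begin{coro}
In the situation of Theorem~\ref{thm:main}, assume that $\operatorname{char}k\neq2$. Put $c_v=\prod_ic_{i,a_i}\in K^\times$ for $v=\sum a_i$. Then
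\[q_C(f)=\sum_{v}\epsilon_C(v)\qinv{c_v}+\frac{m_C-\sum_v\epsilon_C(v)}{2}\,h\quad\text{in }\GW(K).\]
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} over the completion of $K(\lambda)$ for the Gauss valuation, with uniformizer $t/\lambda$. Every class in $\W(K)$ has the form $q_0+\qinv tq_1$ with $q_0,q_1$ unimodular over $\cO$. By Springer's theorem, it vanishes if the reductions $\bar q_0$ and $\bar q_1$ vanish in $\W(k)$. The new initial map sends this class to $\bar q_0+\qinv\lambda\bar q_1\in\W(k(\lambda))$, so it is injective on $\W(K)$. The identity therefore holds in $\W(K)$, and the ranks agree.
\end{proof}

The assumption on $k$ is needed here. Over $\Q_2$, the polynomial $2+x+x^2$ has one root $z$ of valuation $1$, and its derivative there is $1+2z\equiv5\pmod8$. So $q_C(f)=\qinv5$, whereas the formula would give $\qinv1$.

\end{document}
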